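\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\ee{\mathrm{e}}
\def\HH{\mathrm{H}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Gauss map and Green's functions]{Gauss map and Green's functions at every point of a jacobian, and on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong expressed the norm of the bordered hessian $\eta$ of the theta function, at a smooth point of the theta divisor of a jacobian, through the canonical Green's function. We extend his formula to all points of all jacobians. In particular we find the exact order of vanishing of $\eta$, and the norm of its leading term, at every singular point of the theta divisor. We also prove a version of the formula, with an extra determinant of residues, for Prym varieties and, using an auxiliary curve, for every principally polarised abelian variety.
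\end{abstract}

\maketitle

\section{Introduction}

In \cite{jo} and \cite{dj}, R.~de Jong studied the bordered hessian
\[ \eta = \det \begin{pmatrix} \theta_{ij} & \theta_i \\ {}^t\theta_j & 0 \end{pmatrix} \]
of Riemann's theta function, restricted to the theta divisor $\Theta$ of a principally polarised complex abelian variety (ppav). On the smooth locus of $\Theta$ it cuts out the ramification of the Gauss map \cite{jo}, \cite{gsm}, and it has a canonical norm $\|\eta\|$.

Consider the jacobian of a compact Riemann surface $X$ of genus $g\geq 2$, with canonical class $K$, canonical Green's function $G$ and Faltings invariant $\delta$. A smooth point of $\Theta$ is an effective divisor $D$ of degree $g-1$ with $h^0(D)=1$. Let $D'$ be the unique member of $|K-D|$. The main result of \cite{dj}, Theorem~4.4, says that for general points $R,S$ of $X$
\begin{equation}\label{dejong}
\|\eta\|(D)=\ee^{-\delta/4}\left(\frac{\|\theta\|(D+R-S)}{G(R,S)\,G(D,S)\,G(D',R)}\right)^{g-1}G(D,D') \, .
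\end{equation}
Wilms \cite{wi} integrated this formula in order to extend $\delta$ and the Zhang--Kawazumi invariant to indecomposable ppav's. In \cite{wi2} he derived differential equations for $\theta$ from holomorphic analogues of formulas of Arakelov theory.

Formula \eqref{dejong} says nothing about classes with $h^0\neq 1$, it reads $0=0$ at the ramification points, and it is confined to jacobians. This note deals with all three restrictions.

First, the formula holds for non-effective divisors too. We extend $\eta$ explicitly to a meromorphic theta function on the whole jacobian, whose norm is still the right hand side of \eqref{dejong} (Theorem~\ref{off}). The proof does not use \eqref{dejong}.

Our main result, Theorem~\ref{main}, concerns an arbitrary point $L$ of $\Theta$, for arbitrary $X$. Split $|L|=|M|+B$ and $|K-L|=|M'|+B'$ into moving and fixed parts, and put
\begin{equation}\label{kdef}
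k(L)=\deg\min(B,B')+\begin{cases}\deg M & \text{if } M\sim M', \\ 0 & \text{otherwise.}\end{cases}
\end{equation}
We prove that $\eta$ vanishes at $L$ to order exactly
\[ (g-1)\bigl(h^0(L)-1\bigr)+k(L) \, , \]
and that its leading term satisfies a formula of the shape \eqref{dejong} on the tangent cone of $\Theta$. This is a Riemann singularity theorem for the ramification divisor of the Gauss map. The support of that divisor on the smooth locus was described by Debarre \cite[p.~691]{deb}. In genus three the singularities of the Gauss map were analysed by McCrory, Shifrin and Varley \cite{msv}.

Finally, Theorem~\ref{slice} extends \eqref{dejong} to other ppav's, at the price of one further factor, a determinant of residues. It applies canonically to Prym varieties, hence to the general ppav of dimension at most five. For these it identifies the corank of the Gauss map at a base point free pencil with the corank of a multiplication map of differentials. With an auxiliary curve it applies to every ppav.

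Our tools are Faltings' formula for $\|\theta\|$ \cite{fa}, Kempf's local model of $\Theta$ \cite{ke}, and the classical fact that the second fundamental form of $\Theta$ is diagonal in the coordinates given by the points of $D$. This last fact belongs to the Lie--Wirtinger theory of translation manifolds, see \cite{li}.

\section{Norms and Arakelov theory}

On a ppav $\cc^g/(\zz^g+\tau\zz^g)$ we have the function
\[ \|\theta\|(z)=(\det\im\tau)^{1/4}\exp\bigl(-\pi\,{}^t(\im z)(\im\tau)^{-1}(\im z)\bigr)\,|\theta(z)| \, . \]
We take derivatives in linear coordinates $z_1,\ldots,z_g$ that are orthonormal for the polarisation. If $\vartheta$ is any local equation of $\Theta$, then $\|\theta\|=\rho\,|\vartheta|$ with $\rho$ smooth and positive. Multiplying $\vartheta$ by a unit multiplies its bordered hessian $\eta(\vartheta)$, on $\Theta$, by the $(g+1)$-st power of that unit. So
\begin{equation}\label{norm}
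\|\eta\|=\rho^{g+1}\,|\eta(\vartheta)|
\end{equation}
is a well-defined function on $\Theta$. It is the norm used in \cite{dj}; the extra factor $\det\im\tau$ appearing there is absorbed by our choice of coordinates.

Let $X$ be a compact connected Riemann surface of genus $g\geq2$. We identify its jacobian with $J=\mathrm{Pic}_{g-1}X$, so that $\Theta$ consists of the effective classes. The tangent space of $J$ is $V=\HH^0(K)^\vee$. The coordinates $z_i$ correspond to a basis $\omega_1,\ldots,\omega_g$ of $\HH^0(K)$, orthonormal for $\frac{\mathrm{i}}{2}\int_X\omega\wedge\overline{\omega'}$. In particular the differential $d\vartheta$ at a point of $J$ is an element of $\HH^0(K)$.

We recall what we need from \cite{ar} and \cite{fa}. The canonical Green's function $G$ is symmetric and vanishes to first order along the diagonal. For each $x$, the function $G(x,\cdot)$ defines a metric on $O_X(x)$ with curvature $\nu=\frac{\mathrm{i}}{2g}\sum\omega_i\wedge\overline{\omega_i}$, and $\int_X\log G(x,\cdot)\,\nu=0$. We extend $G$ bimultiplicatively to divisors, and write $D(x)$ for the multiplicity of $x$ in $D$. The Arakelov metric on $K$ is given by
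\[ \|d\zeta\|(x)=\lim_{y\to x}|\zeta(y)-\zeta(x)|/G(x,y) \, . \]
\emph{A local coordinate $\zeta$ centred at $x$ is always chosen with $\|d\zeta\|(x)=1$.}

This metric has curvature $(2g-2)\nu$. Hence for each non-zero meromorphic differential $\omega$ there is a constant $c(\omega)>0$ with
\begin{equation}\label{cdef}
\|\omega\|(x)=c(\omega)\,G(\dv\omega,x) \, .
\end{equation}
On $\HH^0(K)\setminus\{0\}$ the function $c$ is continuous, and $c(\lambda\omega)=|\lambda|c(\omega)$. At a simple zero $x$ of $\omega$ we write $\omega=(\omega'(x)\zeta+\cdots)d\zeta$. Then \eqref{cdef} gives
\begin{equation}\label{deriv}
|\omega'(x)|=c(\omega)\,G(\dv\omega-x,\,x) \, .
\end{equation}
The invariant $\delta$ is defined by Faltings' formula \cite[p.~402]{fa}: for a reduced divisor $F=x_1+\cdots+x_g$ and any point $x$,
\begin{equation}\label{faltings}
\|\theta\|(F-x)=\lambda(F)\,G(F,x)\, ,\qquad \lambda(F)=\ee^{-\delta/8}\,\frac{\|\det\omega_i(x_j)\|}{\prod_{i<j}G(x_i,x_j)} \, .
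\end{equation}

\section{Non-effective divisors}

Fix distinct points $R,S$ of $X$, and let $\theta^*(z)=\theta(z+R-S)$ be a translate of Riemann's theta function. We put
\[ \eta_{R,S}=\theta^{g+1}\det\Bigl(\partial_i\partial_j\log\frac{\theta}{\theta^*}\Bigr)
=\det\begin{pmatrix}\theta_{ij}-\theta\,\partial_i\partial_j\log\theta^* & \theta_i\\ {}^t\theta_j & \theta\end{pmatrix} . \]
The first expression shows that $\eta_{R,S}$ is a meromorphic section of $O_J(\Theta)^{\otimes g+1}$, and we define its norm as in \eqref{norm}. The second shows that it is holomorphic where $\theta^*\neq0$, and that it restricts to $\eta$ on $\Theta$.

Let $L\in J$ satisfy $h^0(L+R-S)=0$. Then $|L+R|$ has a single member $F$, and $S\notin F$. By Riemann--Roch, $|K-L+S|$ likewise has a single member $F'$, and $R\notin F'$. We represent $L$ and $K-L$ by the divisors
\[ D=F-R \, ,\qquad D'=F'-S \, . \]

\begin{thm}\label{off}
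For every $L\in J$ with $h^0(L+R-S)=0$ we have
\[ \|\eta_{R,S}\|(L)=\ee^{-\delta/4}\left(\frac{\|\theta\|(D+R-S)}{G(R,S)\,G(D,S)\,G(D',R)}\right)^{g-1}G(D,D') \, . \]
\end{thm}

\begin{proof}
Both sides are continuous in $L$. So we may assume that $F=x_1+\cdots+x_g$ is reduced and does not contain $R$. For $y_i$ near $x_i$, formula \eqref{faltings} gives
\[ \log\frac{\|\theta\|(y_1+\cdots+y_g-R)}{\|\theta\|(y_1+\cdots+y_g-S)}=\sum_{i=1}^g\log\frac{G(y_i,R)}{G(y_i,S)} \, . \]
The left hand side is the real part of $\Psi=\log(\theta/\theta^*)+\ell$, for some holomorphic affine function $\ell$ of $z$. Applying $2\partial$ we find $d\Psi=\sum_i\Omega(y_i)$. Here $\Omega$ is a meromorphic differential on $X$ whose only poles are simple ones at $R$ and $S$, with residues $1$ and $-1$.

Adding a linear function to $\ell$ adds a holomorphic differential to $\Omega$. We may therefore arrange that $L$ is a critical point of $\Psi$. Then $\Omega$ vanishes on $F$, whence $\dv\Omega=D+D'$. At a critical point the hessian transforms as a tensor, so
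\[ \det(\partial_i\partial_j\Psi)(L)\cdot\bigl(\det\omega_i(x_j)\bigr)^2=\prod_{i=1}^g\Omega'(x_i) \, . \]
By \eqref{deriv} and \eqref{faltings} this gives
\[ |\det(\partial_i\partial_j\Psi)|(L)=\ee^{-\delta/4}\,\lambda(F)^{-2}\,c(\Omega)^g\,\frac{G(F,D')}{G(F,R)} \, . \]
As $\Omega$ has residue $1$ at $R$, equation \eqref{cdef} gives $c(\Omega)\,G(F,R)\,G(D',R)=1$. Multiplying by $\|\theta\|(L)^{g+1}=(\lambda(F)G(F,R))^{g+1}$ we obtain
\[ \|\eta_{R,S}\|(L)=\ee^{-\delta/4}\left(\frac{\lambda(F)}{G(D',R)}\right)^{g-1}G(D,D') \, . \]
It remains to substitute $\lambda(F)=\|\theta\|(F-S)/G(F,S)$.
\end{proof}

Every $L$ with $h^0(L)\leq1$ satisfies the hypothesis for general $R,S$. If $h^0(L)=1$, then $D$ and $D'$ are effective and we recover \eqref{dejong}. In that case $d\vartheta$ has divisor $D+D'$, and letting $S$ tend to $R$ gives
\begin{equation}\label{smooth}
\|\eta\|(D)=\ee^{-\delta/4}\,\bigl(\rho\, c(d\vartheta)\bigr)^{g-1}\,G(D,D') \, .
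\end{equation}

\section{Tangent cones}\label{cones}

For an effective divisor $D$, let $W_D=\HH^0(O_D(D))$ be the space of principal parts with poles bounded by $D$. We write $\Res$ for the sum of the residues at all points. Each $\phi\in W_D$ has a class $[\phi]\in V$, given by $\langle\omega,[\phi]\rangle=\Res\phi\,\omega$. This class is zero precisely when $\phi$ is the principal part of a meromorphic function. The image $\overline{D}$ of $W_D$ in $V$ is the annihilator of $\HH^0(K-D)$. For $\omega\in\HH^0(K-D)$ and $\phi_1,\phi_2\in W_D$, the number $\Res\phi_1\phi_2\,\omega$ does not depend on the local functions chosen to represent $\phi_1,\phi_2$.

Let $D_\eps$ be a holomorphic family of effective divisors with $D_0=D$. Near a point $x$ with $D(x)=i$ it is given by a monic polynomial
\[ a_\eps(\zeta)=\zeta^i\bigl(1-\eps\phi-\eps^2\widetilde\phi-\cdots\bigr) \, . \]
The resulting $\phi\in W_D$ is the tangent vector of the family.

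\begin{lem}\label{abel}
Let $z(\eps)\in V$ be the Abel--Jacobi image of $D_\eps-D$, with $z(0)=0$. Then $z'(0)=[\phi]$, and for $\omega\in\HH^0(K-D)$ we have
\[ \langle\omega,z(\eps)\rangle=\tfrac12\eps^2\Res\phi^2\omega+O(\eps^3) \, . \]
\end{lem}

\begin{proof}
For small $r$ we have $\int_0^r\omega=-\frac{1}{2\pi\mathrm{i}}\oint\log(1-r/\zeta)\,\omega$, along a fixed small circle. Summing over the roots of the polynomials $a_\eps$ gives, for every $\omega\in\HH^0(K)$,
\[ \langle\omega,z(\eps)\rangle=\eps\Res\phi\,\omega+\eps^2\Res\bigl(\widetilde\phi+\tfrac12\phi^2\bigr)\omega+O(\eps^3) \, . \]
If $\omega$ vanishes on $D$, then $\phi\,\omega$ and $\widetilde\phi\,\omega$ are holomorphic.
\end{proof}

Now fix $L\in\Theta$ and put $m=h^0(L)$. We identify a neighbourhood of $L$ in $J$ with a neighbourhood of $0$ in $V$. We use the following results of Kempf \cite{ke}; see also \cite[Chapters IV and VI]{acgh}. Given bases $s_1,\ldots,s_m$ of $\HH^0(L)$ and $t_1,\ldots,t_m$ of $\HH^0(K-L)$, there is a holomorphic $m\times m$ matrix $A(z)$ near $0$ with these properties.
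\begin{enumerate}
\item[(K1)] We have $A(0)=0$, and the linear part of $A$ is $A_1(v)=(\langle s_it_j,v\rangle)$.
\item[(K2)] Over a neighbourhood of $L$, the symmetric power $X^{(g-1)}$ is the subscheme of $V\times\pp^{m-1}$ defined by $yA(z)=0$. The point $(0,y)$ is the divisor of $\sum y_is_i$.
\item[(K3)] The function $\vartheta=\det A$ is a local equation of $\Theta$. Its initial form is $\det A_1$, and the tangent cone $\CC=\{\det A_1=0\}$ is reduced and irreducible.
\end{enumerate}
After rescaling $s_1$ we may and do assume that $\rho(0)=1$.

Let $\CC^s$ be the set of $v\in\CC$ where $A_1(v)$ has corank one. For such $v$ the cofactor matrix of $A_1(v)$ has rank one. So the differential of $\det A_1$ at $v$ is a non-zero product
\[ h_v=s_vt_v\in\HH^0(K) \, , \]
where $s_v\in\HH^0(L)$ and $t_v\in\HH^0(K-L)$ span the left and right kernels of $A_1(v)$. At the other points of $\CC$ this differential vanishes. Thus $\CC^s$ is the smooth locus of $\CC$.

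We put $D_v=\dv s_v$ and $D'_v=\dv t_v$. Note that $D_v$ is the only $D\in|L|$ with $v\in\overline{D}$, and similarly for $D'_v$. With $M,M',B,B'$ as in the introduction, we write $E_v=D_v-B$ and $E'_v=D'_v-B'$.

\begin{lem}\label{dich}
There is a dense Zariski open subset $U$ of $\CC^s$ such that, for $v\in U$, the divisors $E_v$ and $E'_v$ are reduced and disjoint from $B+B'$, are equal if $M\sim M'$, and are disjoint otherwise. In particular $\deg\min(D_v,D'_v)=k(L)$ on $U$. If $m\geq2$, then
\[ I=\{(v,x)\in U\times X : x\in E_v\} \]
is an irreducible finite unramified cover of $U$.
\end{lem}

\begin{proof}
For $m=1$ we have $E_v=E'_v=0$, so assume $m\geq2$. The spaces $\overline{D}$ with $D\in|L|$ form a vector bundle $\mathcal{V}$ over $|L|\cong|M|$. The map $v\mapsto(D_v,v)$ identifies $\CC^s$ with a dense open subset of $\mathcal{V}$. The same holds for $K-L$. By Bertini's theorem there is thus a dense open $U_0\subset\CC^s$ on which $E_v$ and $E'_v$ are reduced and disjoint from $B+B'$.

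Define $I_0$ like $I$, with $U_0$ in place of $U$. It is a finite unramified cover of $U_0$. The variety $\{(E,x)\in|M|\times X:x\in E\}$ is a $\pp^{m-2}$-bundle over $X$, and $I_0$ is open in the pullback of $\mathcal{V}$ to this variety. So $I_0$ is irreducible.

If $M\sim M'$, then $A_1(v)$ is the matrix of a symmetric bilinear form on $\HH^0(M)$. Hence $E_v=E'_v$, and we take $U=U_0$.

Conversely, suppose that $E_v$ meets $E'_v$ for all $v\in U_0$. The closed subset of $I_0$ defined by $x\in E'_v$ then maps onto $U_0$, so it is all of $I_0$. Hence $E_v\leq E'_v$. By symmetry $E_v=E'_v$, and $M\sim M'$. So if $M\not\sim M'$, the open subset $U\subset U_0$ where $E_v$ and $E'_v$ are disjoint is non-empty.
\end{proof}

If $k(L)>0$, then $G(D_v,D'_v)$ is identically zero and we have to regularise it. Let $v\in U$, and write $D=D_v$ and $D'=D'_v$. We call a principal part $\chi$ \emph{balanced} for $v$ if $\chi=\phi+\phi'$ with
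\[ \phi\in W_D \, ,\qquad \phi'\in W_{D'} \, ,\qquad [\phi]=[\phi']=v \, , \]
and if moreover $\Res\chi^2\omega=0$ for all $\omega\in\HH^0(K-\max(D,D'))$. At a common point $x$ of $D$ and $D'$ we put
\[ \|\chi\|_x=\lim_{y\to x}|\chi(y)|\,G(x,y)^{\max(D(x),D'(x))} \, . \]
This is the absolute value of the coefficient of $\zeta^{-\max(D(x),D'(x))}$ in $\chi$, which we call the top coefficient at $x$. We define
\begin{equation}\label{gstar}
G^*(v)=\prod_{x\neq y}G(x,y)^{D(x)D'(y)}\prod_{x\in D\cap D'}\|\chi\|_x^{\min(D(x),D'(x))} \, .
\end{equation}
For $k(L)=0$ this is just $G(D_v,D'_v)$. The next two lemmas show that $G^*$ is well defined and not identically zero.

\begin{lem}\label{arcs}
Let $v\in U$. There is a holomorphic arc $z(\eps)=\eps v+O(\eps^2)$ in $\Theta$, and for any such arc the following hold.
\begin{enumerate}
\item[(i)] We have $d\vartheta(z(\eps))=\eps^{m-1}(h_v+O(\eps))$. So for small $\eps\neq0$ the point $z(\eps)$ is smooth on $\Theta$, and determines a pair of effective divisors $D_\eps,D'_\eps$ as in \eqref{smooth}.
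\item[(ii)] The families $D_\eps$ and $D'_\eps$ extend holomorphically to $\eps=0$, with values $D_v$ and $D'_v$.
\item[(iii)] If $\phi$ and $-\phi'$ are their tangent vectors, then $\chi=\phi+\phi'$ is balanced for $v$.
\end{enumerate}
Locally on $U$ the arc, and with it $\chi$, can be chosen to depend holomorphically on $v$.
\end{lem}

\begin{proof}
The function $\eps^{-m}\vartheta(\eps u)$ is holomorphic in $(\eps,u)$. At $(0,v)$ it vanishes, and its differential with respect to $u$ is $h_v\neq0$. The implicit function theorem gives the arcs, holomorphically in $v$. Assertion (i) follows from (K3).

The holomorphic matrix $A(z(\eps))/\eps$ has corank one for all small $\eps$, including $\eps=0$. Its left kernel therefore varies holomorphically, also with the parameter $v$. By (K2) this proves (ii) for $D_\eps$. For $D'_\eps$ use that $D_\eps+D'_\eps$ is the divisor of $\eps^{1-m}d\vartheta(z(\eps))$.

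The two families have Abel--Jacobi images $z(\eps)$ and $-z(\eps)$. Let $\omega$ vanish on $\max(D_v,D'_v)$. Lemma~\ref{abel} gives $[\phi]=[\phi']=v$ and $\Res(\phi^2+\phi'^2)\omega=0$. In particular $\phi-\phi'$ is the principal part of a meromorphic function $f$, and $\Res(\phi-\phi')^2\omega=\Res f^2\omega=0$. Since $\chi^2=2(\phi^2+\phi'^2)-(\phi-\phi')^2$, we get (iii).
\end{proof}

\begin{lem}\label{nonzero}
The number $G^*(v)$ does not depend on the choice of a balanced $\chi$. It is non-zero for $v$ in a dense open subset of $U$.
\end{lem}

\begin{proof}
The class $v$ determines $\phi$ up to the principal part of a function in $\HH^0(O_X(D_v))=\HH^0(O_X(E_v))$. Such a function is regular along $B+B'$. The same holds for $\phi'$. So $v$ determines $\chi$ along $B+B'$.

By Lemma~\ref{dich}, other common points of $D_v$ and $D'_v$ occur only if $m\geq2$ and $E_v=E'_v=E$. In that case two balanced principal parts $\chi_1,\chi_2$ differ by the principal part of some $f\in\HH^0(O_X(E))$. We have $\dv h_v=2E+B+B'$. So for every $u\in\HH^0(O_X(E))$ the differential $uh_v$ vanishes on $\max(D_v,D'_v)$, and $fuh_v$ is holomorphic. Using $[\chi_1]=2v$ and the residue theorem we find
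\[ 0=\Res(\chi_1+f)^2uh_v-\Res\chi_1^2\,uh_v=4\,\langle (fs_v)(ut_v),v\rangle \, . \]
As $ut_v$ runs through $\HH^0(K-L)$, the section $fs_v$ lies in the left kernel of $A_1(v)$. Hence $f$ is constant, and $\chi_1=\chi_2$. This proves the first assertion.

By Lemma~\ref{arcs} the top coefficients depend holomorphically on $v$. Consider first a common point $x$ of $B$ and $B'$, say with $i=B(x)\geq B'(x)=j$. For small $\lambda\in\cc$ the vector $v_\lambda=v+\lambda[\zeta^{-i}]$ lies in $\overline{D_v}\cap U$, so $D_{v_\lambda}=D_v$. Passing from $v$ to $v_\lambda$ therefore adds $\lambda\zeta^{-i}$ to $\phi$ at $x$. If $i=j$, the same is true of $\phi'$. If $i>j$, then $\phi'$ does not contribute to the top coefficient. So the top coefficient at $x$ changes by $2\lambda$ or by $\lambda$. It is thus a non-zero holomorphic function on the connected manifold $U$.

Now let $m\geq2$ and $M\sim M'$. The principal parts of $\chi$ at the points of $E_v$ form a holomorphic section, over $I$, of the pullback of the tangent bundle of $X$. Suppose that this section is identically zero. Then the poles of $\chi$ are bounded by $B+B'$. All products $s_it_j$ vanish on $B+B'$, so $2A_1(v)=A_1([\chi])=0$. This is impossible, since $A_1(v)$ has rank $m-1\geq1$. As $I$ is connected, the zeros of the section form a nowhere dense analytic subset, and so does their image in $U$.
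\end{proof}

\section{Main result}

We keep the notation of Section~\ref{cones}, and view $\eta=\eta(\vartheta)$ as an element of the local ring of $\Theta$ at $L$, with maximal ideal $\mathfrak m$. Its \emph{order} is the largest $n$ with $\eta\in\mathfrak m^n$. Its \emph{leading term} $\eta_L$ is its class in $\mathfrak m^n/\mathfrak m^{n+1}$. By (K3), this is a non-zero homogeneous polynomial function on $\CC$.

\begin{thm}\label{main}
Let $X$ be any compact connected Riemann surface of genus $g\geq2$, and let $L$ be any point of $\Theta$. Then the order of $\eta$ at $L$ is
\[ n(L)=(g-1)\bigl(h^0(L)-1\bigr)+k(L) \, , \]
with $k(L)$ as in \eqref{kdef}. For all $v$ in the dense open subset $U$ of the tangent cone, the leading term satisfies
\[ |\eta_L(v)|=\ee^{-\delta/4}\cdot c(h_v)^{g-1}\cdot G^*(v) \, . \]
\end{thm}

The case $n(L)=0$ is formula \eqref{smooth}.

\begin{proof}
Let $v\in U$, and take an arc $z(\eps)$ and the principal part $\chi=\phi+\phi'$ as in Lemma~\ref{arcs}. By \eqref{smooth} and part (i) of that lemma,
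\begin{equation}\label{alongarc}
|\eta(z(\eps))|=(1+o(1))\,|\eps|^{(g-1)(m-1)}\,\ee^{-\delta/4}\,c(h_v)^{g-1}\,G(D_\eps,D'_\eps) \, .
\end{equation}
Those factors of $G(D_\eps,D'_\eps)$ whose two arguments have distinct limits converge to the first product in \eqref{gstar}.

Let $x$ be a common point of $D_v$ and $D'_v$, with multiplicities $i$ and $j$. Assume $i\leq j$; the other case is symmetric. Near $x$ the two families are given by monic polynomials
\[ a_\eps=\zeta^i(1-\eps\phi)+O(\eps^2) \, ,\qquad b_\eps=\zeta^j(1+\eps\phi')+O(\eps^2) \, . \]
Up to a factor $1+o(1)$, the pairs of points tending to $x$ contribute $\prod_r|b_\eps(r)|$, where $r$ runs through the $i$ roots of $a_\eps$. Now
\[ b_\eps-\zeta^{j-i}a_\eps=\eps\,\zeta^j\chi+O(\eps^2) \]
as polynomials in $\zeta$, and the roots $r$ tend to $0$. So this contribution is $|\eps|^i(\|\chi\|_x^i+o(1))$. By Lemma~\ref{dich} we obtain
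\[ G(D_\eps,D'_\eps)=|\eps|^{k(L)}\bigl(G^*(v)+o(1)\bigr) \, . \]
Together with \eqref{alongarc} this gives
\[ \lim_{\eps\to0}|\eps|^{-n(L)}|\eta(z(\eps))|=\ee^{-\delta/4}\,c(h_v)^{g-1}\,G^*(v) \, . \]

On the other hand, if $n$ is the order of $\eta$, then $\eta(z(\eps))=\eps^n\eta_L(v)+O(\eps^{n+1})$. By Lemma~\ref{nonzero} there is a $v\in U$ at which both $\eta_L$ and $G^*$ are non-zero. Hence $n=n(L)$, and the formula follows for all $v\in U$.
\end{proof}

\begin{cor}\label{mult}
Let $\mathcal R\subset\Theta$ be the divisor of $\eta$, let $L\in\Theta$, and put $m=h^0(L)$.
\begin{enumerate}
\item[(i)] The multiplicity of $\mathcal R$ at $L$ is $m\cdot n(L)$.
\item[(ii)] We have $(g-1)(m-1)\leq n(L)\leq(g-1)m$. The upper bound is attained if and only if $L$ is a theta characteristic.
\item[(iii)] Suppose that $|L|$ and $|K-L|$ are distinct base point free pencils, and let $V_0=\ker A_1$. Then the tangent cone of $\mathcal R$ at $L$ is, as a set, the cone $\bigcup_{x\in X}(V_0+\overline{x})$ over the canonical curve.
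\end{enumerate}
\end{cor}

\begin{proof}
The graded ring of $\Theta$ at $L$ is a domain of multiplicity $m$. So the tangent cone of $\mathcal R$ is cut out in $\CC$ by $\eta_L$, and (i) follows.

By Lemma~\ref{dich} we have $k(L)\leq g-1$, and equality forces $D_v=D'_v$, hence $2L\sim K$. The converse is clear from \eqref{kdef}. This gives (ii).

In (iii) we have $k(L)=0$. By continuity the formula of the theorem holds on all of $\CC^s=\CC\setminus V_0$, with $G(D_v,D'_v)$ in place of $G^*(v)$. For $x\in X$, the line $A_1(\overline x)$ is spanned by the rank one matrix $(s_i(x)t_j(x))$. Therefore $x$ lies in both $D_v$ and $D'_v$ exactly when $A_1(v)$ is a multiple of this matrix, that is, when $v\in V_0+\overline x$. Taking closures we get (iii).
\end{proof}

\begin{remark}
Let $X$ be hyperelliptic of genus three, and let $L$ be the hyperelliptic class. Then $n(L)=4$, and $\mathcal R$ has multiplicity $8$ at $L$. Indeed $\mathcal R$ consists of the eight curves $w+X$, with $w$ a Weierstrass point. Part (iii) should be compared with the theorem of Kempf and Schreyer \cite{ks}, who recover the curve from an osculating cone of $\Theta$ at a double point.
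\end{remark}

\section{Prym varieties and other ppav's}

Let $(P,\Xi)$ be a ppav of dimension $p\geq2$, with its functions $\|\theta_P\|$ and $\|\eta_P\|$, and let $a$ be a smooth point of $\Xi$. Let $\psi\colon P\to J$ be a homomorphism with finite kernel followed by a translation. We say that $\psi$ \emph{presents $\Xi$ at $a$ with multiplicity $m\geq 1$} if, near $a$, we have $\psi^*\Theta=m\Xi$ and $h^0(\psi(b))\geq m$ for all $b\in\Xi$. Assume this, and put
\[ L=\psi(a) \, ,\qquad d=h^0(P,\psi^*O_J(\Theta)) \, ,\qquad \kappa=\lim_{b\to a}\frac{\|\theta\|(\psi(b))^{1/m}}{\|\theta_P\|(b)} \, . \]
The multiplicity of $\Theta$ at $L$ is at most $m$, so $h^0(L)=m$ by (K3). We take $A$ and $\vartheta$ as in Section~\ref{cones}.

Near $a$ we identify $P$ with a linear subspace $T\subset V$, with annihilator $N\subset\HH^0(K)$. Choose a local equation $\xi$ of $\Xi$ with $\xi^m=\vartheta|_T$. By (K2) the matrix $A$ vanishes along $\Xi$. So $A|_T$ is $\xi$ times a matrix of determinant $1$. Consequently the rule
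\[ st|_T=(s,t)\cdot d\xi(0) \]
defines a perfect pairing between $\HH^0(L)$ and $\HH^0(K-L)$. Moreover we may replace $(s_i)$, $(t_j)$ by any pair of dual bases without changing $\vartheta$.

Call a pair of dual bases \emph{good} if $D=\dv s_1$ is reduced and disjoint from $D'=\dv t_1$. Assume that our bases are good, and put $h=s_1t_1$. The differentials $s_it_1$ and $s_1t_i$ with $i\geq2$ lie in $N$. They are linearly independent, because $D$ and $D'$ are disjoint. Complete them to a basis of $N$ by differentials $u_1,\ldots,u_r$, and let $\Pi\in\det N$ be the wedge product of this basis. We define
\[ \Gamma=\Bigl(\,\sum_{x\in D}\Res_x\frac{u_ku_l}{h}\Bigr)_{1\leq k,l\leq r} \, ,\qquad r=g-p-2m+2 \, . \]

\begin{thm}\label{slice}
In this situation we have
\[ \|\eta_P\|(a)=\frac{d}{\kappa^{p+1}}\cdot\ee^{-\delta/4}\cdot c(h)^{g-1}\cdot G(D,D')\cdot\frac{|\det\Gamma|}{\|\Pi\|^2} \, . \]
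The differential at $a$ of the Gauss map of $\Xi$ has the same corank as $\Gamma$.
\end{thm}

For $P=J$ we have $d=\kappa=1$ and $N=0$, and the formula reduces to \eqref{smooth}.

\begin{proof}
By (K2), near $D$ the manifold $X^{(g-1)}$ is cut out in $V\times\cc^{m-1}$ by the functions $e_j=A_{1j}+\sum_{i\geq2}y_iA_{ij}$. At $D$ we have $de_j=s_1t_j$. So near $D$ there is a nowhere vanishing holomorphic volume form
\[ \vol=\frac{dz\wedge dy}{de_1\wedge\cdots\wedge de_m} \]
on $X^{(g-1)}$, where $dz=dz_1\wedge\cdots\wedge dz_g$ and $dy=dy_2\wedge\cdots\wedge dy_m$. We claim that its Arakelov norm at a divisor $x_1+\cdots+x_{g-1}$ near $D$ is
\begin{equation}\label{volume}
\|\vol\|=\rho\,\ee^{\delta/8}\prod_{i<j}G(x_i,x_j) \, .
\end{equation}

By continuity it suffices to check this where $h^0=1$. There the last $m-1$ rows of $A$ are independent. After permuting the columns, which only affects signs, we may assume that $\mu=\det(A_{ij})_{i,j\geq2}$ is non-zero. We have $dz\wedge de_2\wedge\cdots\wedge de_m=\mu\,dz\wedge dy$, and $\vartheta=\mu e_1$ on the locus $e_2=\cdots=e_m=0$. Thus $\vol=\pm\,dz/d\vartheta$. For a general point $x_g$ it follows that
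\[ \|\vol\|\cdot\|d\vartheta\|(x_g)=\|\det\omega_i(x_j)\| \, . \]
On the other hand, letting $x$ tend to $x_g$ in \eqref{faltings} gives, as in \cite{gu},
\[ \rho\,\|d\vartheta\|(x_g)=\ee^{-\delta/8}\,\|\det\omega_i(x_j)\|\Big/\prod_{i<j<g}G(x_i,x_j) \, . \]
This proves \eqref{volume}.

On the tangent space $W_D$ consider the form $\beta(\phi_1,\phi_2)=\Res\phi_1\phi_2h$. In the basis given by the points $x$ of $D$ it is diagonal, with entries $h'(x)$. By \eqref{deriv} and \eqref{volume}, its Gram determinant on a basis of volume $1$ has absolute value
\[ \ee^{-\delta/4}\,c(h)^{g-1}\,G(D,D') \, . \]

Choose $\alpha_1,\ldots,\alpha_{p-1}\in\HH^0(K)$ such that the restriction of $\alpha_1\wedge\cdots\wedge\alpha_{p-1}\wedge h$ to $T$ has norm $1$, for the metric induced from $V$. Since $de_j=s_1t_j$, the covectors
\begin{equation}\label{basis}
\alpha_1,\ldots,\alpha_{p-1},\quad u_1,\ldots,u_r,\quad s_2t_1,\ldots,s_mt_1,\quad dy_2,\ldots,dy_m
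\end{equation}
form a basis of $W_D^\vee$. Their wedge product is $\vol$ times a constant of absolute value $\|\Pi\|$. Let $Q$ be the Gram matrix of $\beta$ on the dual basis. Then
\begin{equation}\label{detQ}
|\det Q|=\|\Pi\|^{-2}\,\ee^{-\delta/4}\,c(h)^{g-1}\,G(D,D')\neq0 \, .
\end{equation}

As $A$ vanishes along $\Xi$, setting $y_2=\cdots=y_m=0$ embeds the germ of $\Xi$ in $X^{(g-1)}$. Its tangent space is annihilated by $N$ and by the $dy_i$. It is therefore spanned by the first $p-1$ vectors of the dual basis. Take an arc $z(\eps)$ in $\Xi$, with tangent vector $\phi\in W_D$. Expanding $\xi(z(\eps))=0$, and using $h|_T=d\xi(0)$ and Lemma~\ref{abel}, we find
\[ \beta(\phi,\phi)+\mathrm{Hess}\,\xi\,([\phi],[\phi])=0 \, . \]
So the upper left block $Q_0$ of $Q$, of size $p-1$, is minus the hessian of $\xi$ on $T_a\Xi$. In particular it has the same corank as the differential of the Gauss map. In the coordinates $\alpha_1,\ldots,\alpha_{p-1},h$ on $T$, the bordered hessian of $\xi$ at $a$ is $\pm\det Q_0$. The metric induced on $T$ from $V$ has determinant $d$ relative to the metric of $\Xi$, and $\|\theta_P\|/|\xi|$ takes the value $1/\kappa$ at $a$. By \eqref{norm} we get
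\begin{equation}\label{etaP}
\|\eta_P\|(a)=d\,\kappa^{-p-1}\,|\det Q_0| \, .
\end{equation}

The matrix $Q^{-1}$ is the Gram matrix of the dual form on the basis \eqref{basis}. Under the isomorphism $W_D^\vee\cong W_D$ given by $\beta$, a holomorphic differential $\omega$ corresponds to the principal part of $\omega/h$ along $D$. In particular $s_it_1$ corresponds to the principal part of $s_i/s_1$. This is the vector $-\partial/\partial y_i$, tangent to $|L|$, which is annihilated by all holomorphic differentials. Hence the block of $Q^{-1}$ complementary to $Q_0$ has the form
\[ Q_1=\begin{pmatrix}\Gamma&0&*\\ 0&0&-\mathrm{Id}\\ {}*&-\mathrm{Id}&*\end{pmatrix} . \]
It has the same corank as $\Gamma$, and $\det Q_1=\pm\det\Gamma$. Complementary blocks of a matrix and its inverse have equal coranks, and Jacobi's identity gives $\det Q_0=\det Q\cdot\det Q_1$. With \eqref{detQ} and \eqref{etaP} the theorem follows.
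\end{proof}

We apply this to an unramified double cover $\pi\colon X\to Y$ with involution $\iota$, where $Y$ has genus $p+1\geq3$. Thus $g=2p+1$. By Mumford \cite{mu}, the classes $L\in J$ with norm $K_Y$ and $h^0(L)$ even form a translate $P$ of the Prym variety. One has $\Theta\cdot P=2\Xi$, where $\Xi$ is a principal polarisation, and $N=\HH^0(K_Y)$. So the inclusion presents $\Xi$ at every smooth point, with $m=2$, $d=2^p$ and $r=p-1$. The number $\kappa$ depends only on the cover, since $\|\theta\|^{1/2}$ and $\|\theta_P\|$ have the same divisor and the same curvature on $P$. The general ppav of dimension at most five arises in this way \cite{be}.

Good bases exist on a dense open subset of $\Xi$. Indeed, the effective divisors $D$ for which $\pi_*D$ is a non-reduced canonical divisor form a family of dimension at most $p-1$, while $\dim|L|\geq1$ for all $L\in\Xi$. So outside a subset of $\Xi$ of dimension at most $p-2$, there is a $D\in|L|$ with $\pi_*D$ reduced. This $D$ is reduced and disjoint from $\iota D\in|K-L|$, hence from a general $D'\in|K-L|$. By continuity, Theorem~\ref{slice} therefore determines $\|\eta_P\|$ on all of $\Xi$.

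For base point free pencils the extra factor can be expressed on $Y$. For $s\in\HH^0(L)$ write $\bar s=\iota^*s\in\HH^0(K-L)$, using the isomorphism $L\otimes\iota^*L\cong\pi^*K_Y$. Then $s\bar s\in N$. So at a smooth point $L$ of $\Xi$ the form $(s,\bar s')$ on $\HH^0(L)$ is alternating and non-degenerate. To a basis $s_1,s_2$ with $(s_1,\bar s_2)=1$ we attach the differentials
\[ q_0=s_1\bar s_1 \, ,\qquad q_1=s_1\bar s_2+s_2\bar s_1 \, ,\qquad q_2=s_2\bar s_2 \]
on $Y$. The quadric $q_1^2-4q_0q_2$ underlies Verra's computation of the degree of the Prym Gauss map \cite{ve}.

\begin{cor}\label{prym}
Let $L$ be a smooth point of the Prym theta divisor $\Xi$ such that $|L|$ has no base points, and let $s_1,s_2$ be a general basis as above. Complete $q_0,q_2$ to a basis of $\HH^0(K_Y)$ by $u_1,\ldots,u_{p-1}$. Then
\[ \|\eta_P\|(L)=\frac{2^p\,\ee^{-\delta/4}}{\kappa^{p+1}}\,c(s_1\bar s_2)^{2p}\,G(\dv s_1,\dv\bar s_2)\,
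\frac{\Bigl|\det\Bigl(\sum\limits_{q_0(y)=0}\Res_y\dfrac{q_1u_ku_l}{q_0q_2}\Bigr)\Bigr|}{\|q_0\wedge q_2\wedge u_1\wedge\cdots\wedge u_{p-1}\|^2} \, , \]
where $\delta$, $c$, $G$ and the norm refer to $X$. The corank at $L$ of the differential of the Gauss map equals the codimension of $\sum_{i=0}^2q_i\HH^0(K_Y)$ in $\HH^0(2K_Y)$.
\end{cor}

\begin{proof}
Since $s_1\bar s_2\neq s_2\bar s_1$, the map $X\to\pp^1$ given by $|L|$ is not $\iota$-invariant. So for a general basis, $q_0$ and $q_2$ have simple zeros and no common zero. Then $s_1,s_2$ and $t_1=\bar s_2$, $t_2=-\bar s_1$ are good dual bases. We have
\[ \frac{q_1}{q_0q_2}=\frac1{s_1\bar s_2}+\frac1{s_2\bar s_1} \, , \]
and the last term is regular along $D=\dv s_1$. As $\pi$ maps $D$ bijectively onto $\dv q_0$, the matrix in the statement is $\Gamma$. This proves the formula.

The same sum of residues defines a bilinear form on all of $\HH^0(K_Y)$. A differential $u$ lies in its radical if and only if the principal part of $q_1u/(q_0q_2)$ along $\dv q_0$ is that of a function $w/q_0$ with $w\in\HH^0(K_Y)$. This means that $q_1u$ lies in $H=q_0\HH^0(K_Y)+q_2\HH^0(K_Y)$. So the radical is the kernel of the map
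\[ q_1\colon\HH^0(K_Y)\longrightarrow\HH^0(2K_Y)/H \, . \]
It contains $q_0$ and $q_2$, and its dimension exceeds the corank of $\Gamma$ by $2$. The source of the map has dimension $p+1$, and its target has dimension $3p-(2p+1)=p-1$. Hence the dimension of its cokernel is the corank of $\Gamma$.
\end{proof}

Finally we show that Theorem~\ref{slice} puts no restriction on the ppav or on the smooth point.

\begin{prop}\label{all}
Let $(P,\Xi)$ be any ppav of dimension $p\geq2$, and let $a$ be a smooth point of $\Xi$. There are a Riemann surface $X$ and a map $\psi\colon P\to J$ that presents $\Xi$ at $a$ with multiplicity $1$ and admits good bases.
\end{prop}

\begin{proof}
Let $X$ be the intersection of $p-1$ general members of $|3\Xi|$ through $a$. It is a smooth connected curve, and it meets $\Xi$ transversally in a divisor $F$ containing $a$. Put $e=\deg F$.

The bundles $O_P((1-3k)\Xi)$ with $1\leq k\leq p-1$ have cohomology in degree $p$ only. The Koszul complex therefore gives $h^0(F)=h^0(P,O_P(\Xi))=1$. By Riemann--Roch, $h^0(K-F)=g-e$ and $h^0(K-F+a)=g-e+1$. The class $K-F=(3p-4)\Xi|_X$ is base point free, hence so is $K-F+a$. Choose a reduced member of $|K-F+a|$ disjoint from $F$. Write it as $E+D'$, where $E$ consists of $g-e$ points and is contained in no other member. Then $D=F-a+E$ is reduced of degree $g-1$, it is disjoint from $D'$, and $|K-D|=\{D'\}$. As $a\notin D'$, we have $h^0(F+E)=1$, so that $\lambda(F+E)\neq0$.

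For $b\in P$ let $F_b$ be the restriction of $\Xi+a-b$ to $X$, and put $\psi(b)=F_b-a+E$. Up to translation $\psi$ is a homomorphism, with finite kernel by the Lefschetz hyperplane theorem. For $b$ near $a$, let $x(b)$ be the point of $F_b$ near $a$, and let $\zeta$ be a local coordinate on $X$ centred at $a$. By transversality, $\zeta(x(b))$ is a local equation of $\Xi$. By \eqref{faltings}, the function $\|\theta\|(\psi(b))$ equals $|\zeta(x(b))|$ times a positive continuous function. So $\psi^*\Theta=\Xi$ near $a$, and suitably scaled equations of $D$ and $D'$ are good bases.
\end{proof}

\begin{remark}
The curve in Proposition~\ref{all} is not canonical, its genus is large, and $\kappa$ depends on the point. So for a general ppav of dimension at least six, Theorem~\ref{slice} is much less explicit than for jacobians and Prym varieties. Outside the jacobian case we do not know whether the factor $|\det\Gamma|$ can be replaced by a product of values of Green's functions.
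\end{remark}

\end{document}
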